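# A short proof that Duminy's lemma fails in the $C^1$ topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinohara proved that a semigroup generated by two attracting maps of the interval need not act minimally, even when both maps are arbitrarily $C^1$-close to the identity. We give a short, self-contained proof. Our generators have the form $f$ and $f+c$, and we write down a forward-invariant set that misses an interval.

## 1. Introduction

Let $I=[0,1]$. Following [S1], let $\mathcal D$ be the set of pairs of maps $f,g:I\to I$ that are orientation-preserving $C^1$ diffeomorphisms onto their images and satisfy

- $f(0)=0$, and $0<f(x)<x$ for $x\ne0$;
- $g(1)=1$, and $x<g(x)<1$ for $x\neq1$;
- $f'(0),\,g'(1)\in(0,1)$.

Orbits are taken under the semigroup generated by $f$ and $g$. A nonempty set is *minimal* if it is the orbit closure of each of its points. Every orbit closure is forward invariant, and it contains $0$ because $f^j(x)\to0$ for all $x$. Hence there is exactly one minimal set, the orbit closure of $0$.

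**Known results.** Duminy's lemma says that the minimal set is $I$ when $f$ and $g$ are sufficiently $C^2$-close to the identity; see [N, §3.3] and [BR, §2]. Shinohara [S1] proved that this fails in the $C^1$ topology: there are pairs in $\mathcal D$ converging to $(\mathrm{id},\mathrm{id})$ in $C^1$ whose minimal sets are not $I$.

His is the only proof I know of. It occupies Sections 3–9 of the arXiv version of [S1]. It builds three kinds of piecewise linear local models (runways, connectors and quantum leaps) by gradually deforming configurations of intervals. These are assembled along Farey sequences and then smoothed. The later examples of Shinohara and Asaoka in [S2] have Cantor minimal sets, but their generators are far from the identity.

**What is new.** We give a much shorter proof of Shinohara's theorem, in the following slightly stronger form.

> **Theorem.** For every integer $M\ge7$ there is a pair $(f,g)\in\mathcal D$ such that $g-f$ is constant,
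> $$|f'-1|=|g'-1|<6/M\quad\text{on } I,$$
> and the minimal set of $(f,g)$ is not $I$.

Since $f(0)=0$ and $g(1)=1$, the mean value theorem also gives $|f(x)-x|\le 6/M$ and $|g(x)-x|\le6/M$. So these pairs converge to $(\mathrm{id},\mathrm{id})$ in $C^1$ as $M\to\infty$, which is the main theorem of [S1].

The proof uses one local model and its mirror image. It needs no deformation of configurations, no Farey sequences, no smoothing and no result from the literature.

**The idea.** We work on a long interval with $f=\mathrm{id}-v$ and $g=f+N$, where $v$ climbs from $0$ to $N$ in $N$ gentle unit steps placed far apart. Far from the steps, both maps are integer translations, so they preserve a thin periodic set $C=\mathbb Z+[0,\sigma]$.

A step throws points out of $C$. A small periodic ripple, added to $v$ around the step, brings them back to $C$ within $n$ iterations, unless they return to the step sooner. If $N$ is divisible enough, all these early returns to a given step move points in the same direction. The key choice is to make the ripple push in that direction too. Lemma 1 then controls arbitrarily many early returns at once.

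**Credit.** Using translations away from isolated contracting regions, and using a mirror symmetry, are ideas from [S1]. Our set $B$ and our map $P$ play roles similar to the "template" and the "geometry eater" of that paper. Lemma 1 was suggested by Higman's lemma [H], but we prove it directly.

## 2. Maps that move points in one direction

**Lemma 1.** *Let $\Gamma$ be a finite set of increasing homeomorphisms of $\mathbb R$ with $\gamma(x)\le x$ for all $\gamma\in\Gamma$ and $x\in\mathbb R$. Fix $a\in\mathbb R$. For $\sigma>0$, let $A_\sigma$ be the union of $[a,a+\sigma]$ and its images under all finite compositions of maps in $\Gamma$. Then for every $y\in\mathbb R$ and all sufficiently small $\sigma>0$,*
$$A_\sigma\cap(y-\sigma,y)=\emptyset .$$

*Proof.* Call $y$ *bad* if $A_\sigma$ meets $(y-\sigma,y)$ for every $\sigma>0$. Both sets shrink as $\sigma$ decreases, so it suffices to show that no point is bad.

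Suppose that bad points exist. They are at most $a$, because $A_\sigma\subset(-\infty,a+\sigma]$. Their supremum $y$ is also bad: if $y_1\in(y-\sigma/2,y]$ is bad, then $A_{\sigma/2}\subset A_\sigma$ meets $(y_1-\sigma/2,y_1)\subset(y-\sigma,y)$.

So for each integer $\ell\geq 1$, some finite trajectory of maps in $\Gamma$ leads from $[a,a+1/\ell]$ to $(y-1/\ell,y)$. It is non-increasing and starts in $[y,\infty)$. Let $z_\ell\in A_{1/\ell}$ be its last point in $[y,\infty)$. The next point $\gamma_\ell(z_\ell)$, where $\gamma_\ell\in\Gamma$, lies in $(y-1/\ell,y)$.

Pass to a subsequence on which $\gamma_\ell=\gamma$ is constant. Then
$$y\le z_\ell<\gamma^{-1}(y)\qquad\text{and}\qquad z_\ell\to\gamma^{-1}(y).$$
Thus $\gamma^{-1}(y)$ is a bad point larger than $y$, a contradiction. ∎

## 3. One step

Fix an integer $M\ge7$. Define a ripple $r$ and a step $s$ by
$$
r(x)=\frac{\sin^2(\pi x)}{M},\qquad
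s(x)=\begin{cases}0,&x\le0,\\ \sin^2\!\big(\tfrac{\pi x}{2M}\big),&0\le x\le M,\\ 1,&x\ge M.\end{cases}
$$
These functions are $C^1$, and $|r'|+|s'|\le 3\pi/(2M)<5/M$. Therefore
$$P(x)=x-r(x),\qquad H(x)=x-r(x)-s(x)$$
are increasing homeomorphisms of $\mathbb R$ that move no point to the right. Both map $[0,M]$ into itself. The map $P$ commutes with integer translations, and its fixed points are exactly the integers. Also
$$H=P\ \text{ on }(-\infty,0],\qquad H=P-1\ \text{ on }[M,\infty).\tag{1}$$

Apply Lemma 1 with $\Gamma=\{P,\ H,\ x\mapsto x-1\}$, $a=M$ and $y=0$. Fix $\sigma\in(0,\frac12)$ such that $A_\sigma$ misses $(-\sigma,0)$, and put
$$C=\mathbb Z+[0,\sigma],\qquad B=A_\sigma\cap[0,M].$$
Then $P(C)\subset C$, and the definition of $A_\sigma$ gives:

**(B1)** $C\cap[0,M]\subset B$, $\ P(B)\subset B$ and $H(B)\subset B$.

**(B2)** $(B+d)\cap[0,M]\subset B$ for every integer $d\le0$.

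If $b\in B$, then $b-\lfloor b\rfloor-1$ lies in $A_\sigma\cap[-1,0)$, so $b-\lfloor b\rfloor\le1-\sigma$. The iterates of $1-\sigma$ under $P$ decrease to $0$, so we can fix $n\ge2$ with $P^{n-1}(1-\sigma)\le\sigma$. This gives:

**(B3)** $P^{n-1}(B)\subset C$.

## 4. The two maps

With $\sigma$ and $n$ now fixed, put
$$N=2M\cdot n!,\qquad R=nN+M,\qquad T=2R+2,\qquad L=(N-1)T+\sigma .$$
Let $S$ be the set of $k\in\{0,\dots,N-1\}$ whose remainder modulo $2M$ lies in $\{0,\dots,M-1\}$. Since $2M$ divides $N$, the involution $k\mapsto N-1-k$ exchanges $S$ with its complement.

Let $u=s+r\cdot\mathbf 1_{[-R,R]}$. This function is $C^1$, because $r$ and $r'$ vanish at the integers. For $0\le k<N$ set
$$u_k(x)=\begin{cases}u(x),&k\in S,\\ 1-u(\sigma-x),&k\notin S.\end{cases}$$
Define, for $x\in\mathbb R$,
$$
v(x)=\sum_{k=0}^{N-1}u_k(x-kT),\qquad f(x)=x-v(x),\qquad g(x)=f(x)+N .
$$

**Local form.** The $k$-th summand of $v$ equals $0$ to the left of the *window*
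$$W_k=\begin{cases}kT+[-R,R],&k\in S,\\ kT+\sigma+[-R,R],&k\notin S,\end{cases}$$
and equals $1$ to the right of it. The windows are pairwise disjoint and ordered by $k$. Hence $|v'|<5/M$ everywhere, and $v$ is integer-valued outside the windows. For $k\in S$ and $|\xi|\le R$ we have
$$f(kT+\xi)=kT+H(\xi)-k.\tag{2}$$

**Symmetry.** Let $\rho(x)=L-x$. Then $\rho(C)=C$ and $\rho(W_k)=W_{N-1-k}$. Summing the identities $u_k(\xi)+u_{N-1-k}(\sigma-\xi)=1$ over $k$, with $\xi=x-kT$, gives
$$v(x)+v(L-x)=N,\qquad\text{that is,}\qquad \rho\circ f\circ\rho=g.\tag{3}$$

## 5. An invariant set

For $k\in S$ and $1\le m\le n$, define
$$
E_{k,m}=\big\{\,kT+P^{m-1}(b)+jN-mk-i\ :\ b\in B,\ \ i,j\in\mathbb Z,\ \ 0\le j\le m,\ \ 0\le i<m\,\big\}.
$$
This set records where a point can be $m$ iterations after its last visit to the step $kT+[0,M]$.

In this formula $P^{m-1}(b)\in[0,M]$, and both $jN$ and $mk+i$ lie in $[0,nN]$. Together with (B3), this gives
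$$E_{k,m}\subset W_k,\qquad E_{k,n}\subset C.\tag{4}$$

**Lemma 2.** *If $kT+\xi\in E_{k,m}$ and $\xi\in[0,M]$, then $\xi\in B$.*

*Proof.* Write $\xi=b'+d$, where $b'=P^{m-1}(b)\in B$ and $d=jN-mk-i$. Since $m$ divides $n!$, the number $jN/m$ is a multiple of $2M$.

Suppose that $jN/m>k$. Since $k\in S$, this forces $jN/m-k\ge M+1$. Then
$$\xi\ge d\ge m(M+1)-i>M,$$
a contradiction. Hence $jN/m\le k$, so $d\le0$, and (B2) gives $\xi\in B$. ∎

Let $E$ be the union of all the sets $E_{k,m}$, and put
$$K=C\cup E\cup\rho(E).$$

**Lemma 3.** *The set $K$ contains $0$, misses the interval $(R+\sigma,R+1)$, and satisfies $f(K)\cup g(K)\subset K$.*

*Proof.* Clearly $0\in C\subset K$. By (4), $K$ coincides with $C$ outside the windows. The interval $(R+\sigma,R+1)$ lies between $W_0$ and $W_1$ and misses $C$, so it misses $K$.

Let $x\in K$. If $x$ lies in no window, then $x\in C$ and $v(x)\in\mathbb Z$, so $f(x),g(x)\in C$.

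Otherwise, by (3) and $\rho(K)=K$, we may assume that $x=kT+\xi\in W_k$ with $k\in S$. By (4) and the disjointness of the windows, either $x\in C$ or $x\in E_{k,m}$ for some $m<n$. By (2), the two images of $x$ are
$$kT+H(\xi)+eN-k,\qquad e\in\{0,1\}.$$

*Case 1: $\xi\in[0,M]$.* Then $\xi\in B$, by (B1) or by Lemma 2. So $H(\xi)\in B$, and both images lie in $E_{k,1}$.

*Case 2: $\xi\notin[0,M]$.* By (1), $H(\xi)=P(\xi)-e'$ with $e'\in\{0,1\}$. If $x\in C$, both images lie in $C$, because $P(C)\subset C$. If $x\in E_{k,m}$, write $\xi=P^{m-1}(b)+jN-mk-i$. Since $P$ commutes with integer translations, the images are
$$kT+P^m(b)+(j+e)N-(m+1)k-(i+e'),$$
and they lie in $E_{k,m+1}$. ∎

## 6. Proof of the Theorem

It remains to arrange the conditions that define $\mathcal D$.

**The inequalities.** We have $v(0)=0$, and $v=u\ge s>0$ on $(0,R]$. On $[R,\infty)$ the summand with $k=0$ equals $1$. At each point at most one summand is negative, and it is at least $-1/M$. Hence $v>0$ on $(0,\infty)$. With (3), this gives
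$$v(0)=0,\qquad v(L)=N,\qquad 0<v<N\ \text{ on }(0,L).\tag{5}$$

**The derivatives at the endpoints.** So far $v'(0)=v'(L)=0$, so we make a small correction inside $C$. Let
$$\beta(x)=\frac{x}{M}\Big(1-\frac x\sigma\Big)^2\ \text{ on }[0,\sigma],\qquad \beta(x)=0\ \text{ on }[\sigma,L].$$
This function is $C^1$, with $0\le\beta\le 1/M$, $|\beta'|\le1/M$ and $\beta'(0)=1/M$. On $[0,L]$ put
$$\tilde v(x)=v(x)+\beta(x)-\beta(L-x),\qquad \tilde f=\mathrm{id}-\tilde v,\qquad \tilde g=\tilde f+N .$$

The function $\tilde v$ agrees with $v$ outside $(0,\sigma)\cup(L-\sigma,L)$. It still satisfies (5): on $(0,\sigma)$ we have $0<v\le\tilde v\le1+2/M<N$, and the identity $\tilde v(L-x)=N-\tilde v(x)$ handles $(L-\sigma,L)$. Moreover,
$$|\tilde f'-1|=|\tilde g'-1|<6/M<1,\qquad \tilde f'(0)=\tilde g'(L)=1-1/M .$$
So $\tilde f$ and $\tilde g$ are increasing $C^1$ diffeomorphisms onto their images. They fix $0$ and $L$ respectively, with $0<\tilde f(x)<x$ on $(0,L]$ and $x<\tilde g(x)<L$ on $[0,L)$.

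**Conclusion.** The intervals $[0,\sigma]$ and $[L-\sigma,L]$ lie in $C\subset K$. Their images under $\tilde f,\tilde g$ are the same as under $f,g$, because all four maps are increasing and the values at the endpoints are unchanged. By Lemma 3, the set $K\cap[0,L]$ is therefore forward invariant under $\tilde f$ and $\tilde g$. Hence the orbit closure of $0$ misses the open interval $(R+\sigma,R+1)\subset[0,L]$.

Finally, rescale to $I$ by taking $x\mapsto\tilde f(Lx)/L$ and $x\mapsto\tilde g(Lx)/L$. This preserves the values of the derivatives. The resulting pair lies in $\mathcal D$, its two maps differ by the constant $N/L$, their derivatives are within $6/M$ of $1$, and its minimal set is not $I$. ∎
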